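\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers

\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\rb}{\mathrm{b}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{introtheorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\numberwithin{equation}{subsection}

\begin{document}

\title[Chai's Conjecture by dilatations]
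{Chai's Conjecture and the dimensional Fubini property by dilatations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Chai's base change conductor is additive in
extensions of a semi-abelian variety by a torus, and of the equivalent
Fubini property of Cluckers, Loeser and Nicaise. The proof works in every
characteristic. It makes the quotient map smooth by dilating its source and
its target along subgroups of the same codimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a henselian discrete valuation ring $R$ whose residue field $k$ is
perfect, and write $K$ for its field of fractions. The N\'eron $lft$-model
of a semi-abelian $K$-variety $G$ need not commute with ramified extensions
of $K$. Chai's \emph{base change conductor} $c(G)$ records how much the Lie
algebra of this model grows under a sufficiently large extension; see
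Definition \ref{def-c}. This paper is about the following statement. For an
abelian variety $A$, it was conjectured in \cite[\S8.1]{chai}.

\begin{introtheorem}\label{thm-intro}
For every exact sequence of semi-abelian $K$-varieties
$$0\to T\to G\to A\to 0$$
in which $T$ is a torus, one has $c(G)=c(T)+c(A)$.
\end{introtheorem}

The obstacle is that the morphism of N\'eron $lft$-models extending
$G\to A$ may fail to be smooth, so that the Lie algebras of the three models
do not form an exact sequence. Chai treated the cases where $k$ is finite or
$K$ has characteristic zero \cite[4.1]{chai}. The tamely ramified case is due
to Halle and Nicaise \cite[4.23]{HaNi}, and the case of Jacobians to Overkamp
\cite{Ov}. Cluckers, Loeser and Nicaise showed that Theorem \ref{thm-intro}
is equivalent to a Fubini property for dimensions of motivic integrals, and
established that property in characteristic zero by model-theoretic motivic
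integration \cite[4.2.1, 4.2.3 and 4.2.4]{CLN}.

The general case was settled by Overkamp and Suzuki \cite[2.11]{OS}, whose
proof is the simplest one we know of. It rests on a theorem of Liu, Lorenzini
and Raynaud \cite[2.1(b)]{LLR}. In that theorem, the cokernel on $R$-points
of a morphism of smooth group schemes is given the structure of an algebraic
$k$-group, by means of group smoothenings and Greenberg transforms, and the
dimension of this group is expressed through Lie algebras.

\medskip
Here we prove Theorem \ref{thm-intro} and the Fubini property (Theorem
\ref{thm-fubini}), in every characteristic, by a direct argument. Suppose
that $R$ is complete and $k$ algebraically closed, and let
$f:\cG^o\to\cA^o$ be the morphism between the identity components of the
N\'eron $lft$-models. We dilate the target at the origin of its special
fiber, and the source along the reduced kernel of $f_k$. Since
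$G(K)\to A(K)$ is onto, both centers have codimension $\dim(A)$. The
determinants of the two Lie algebras are therefore multiplied by the same
factor. After finitely many such steps the morphism is smooth (Proposition
\ref{prop-smooth}), the sequence of Lie algebras is exact, and it remains to
cancel the common factor.

The gain is that nothing has to be measured: the discrepancy between the
determinants stays constant during the process and is visibly zero at the
end. We need no motivic integration, no Greenberg transforms and no result
of \cite{LLR}. Neither do we use the isogeny invariance of $c$ for tori
\cite{chai-yu}, or the exactness of N\'eron $lft$-models for extensions by
split tori. Besides the basic properties of N\'eron models and dilatations,
the proof of Theorem \ref{thm-intro} uses two standard facts, which also
enter \cite{OS}: the vanishing of $H^1(K,T)$ and the finite generation of
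component groups.

\medskip
Several ideas are borrowed. The translation into an identity of determinants
and the use of $H^1(K,T)=0$ go back to Chai; see also \cite[4.1.1]{CLN} and
\cite[2.9]{OS}. The passage to identity components at the cost of finitely
generated cokernels, and the divisibility argument of Lemma \ref{lem-fg},
come from the second proof of \cite[2.11]{OS}. Reaching smoothness by
repeated dilatations is N\'eron's idea \cite[Ch.~3 and \S7.1]{neron}, and
dilatations are used to compare Lie algebras in \cite[\S2]{LLR}. Our
contribution is the simultaneous dilatation of source and target along the
centers described above, together with the proof that this process reaches a
smooth morphism.

\section{Preliminaries}

\subsection{Notation}
We keep $R$, $K$ and $k$ as in the introduction and choose a uniformizer
$\varpi$ of $R$. The completion of a strict henselization of $R$ is written
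$\widehat{R^{sh}}$, and its field of fractions $\widehat{K^{sh}}$. Its
residue field is algebraically closed because $k$ is perfect. Subscripts $K$
and $k$ indicate generic and special fibers. The top exterior power of a free
module $M$ of finite rank is written $\det M$.

If $\cG$ is a smooth group scheme over $R$, we regard $\Lie(\cG)$ as a
lattice in $\Lie(\cG_K)$. Its reduction modulo $\varpi$ is $\Lie(\cG_k)$.

\subsection{N\'eron models}\label{subsec-neron}
Every semi-abelian $K$-variety $G$ has a N\'eron $lft$-model $\cG$
\cite[10.2.2]{neron}. This is a smooth separated commutative group scheme
over $R$ with generic fiber $G$, such that $\cG(X)=G(X_K)$ for every smooth
$R$-scheme $X$. Its formation commutes with the base change
$R\to\widehat{R^{sh}}$ \cite[10.1.3]{neron}. The identity component $\cG^o$
is an open subgroup scheme of finite type over $R$, with the same generic
fiber and the same Lie algebra as $\cG$.

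When $R$ is complete and $k$ is algebraically closed, the following facts are
available.
\begin{enumerate}
\item[(N1)] The component group $G(K)/\cG^o(R)$ is finitely generated
\cite[3.5]{HaNi}.
\item[(N2)] One has $H^1(K,T)=0$ for every $K$-torus $T$ \cite[4.3]{chai}.
This is a classical consequence of the vanishing of the Brauer groups of the
finite extensions of $K$; see \cite[X, \S7]{serre}.
\item[(N3)] The model $\cG$ is of finite type if and only if $G$ has no
non-trivial split subtorus \cite[10.2.1]{neron}. Such a $G$ is called
\emph{bounded}.
\end{enumerate}
The last fact is needed only to make sense of the integrals in the Fubini
property.

\subsection{The base change conductor}
Let $\Omega_G$ be the dual of the $R$-module $\det\Lie(\cG)$. It is a lattice
in the line of invariant differential forms of top degree on $G$. We write
$\omega_G$ for any of its generators.

Choose a finite separable extension $L/K$ over which $G$ acquires
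semi-abelian reduction. Let $S$ be the valuation ring of $L$, with maximal
ideal $\mathfrak{n}$, and let $e$ be the ramification index. The ring $S$ is
again henselian with perfect residue field. If $\cG'$ is the N\'eron
$lft$-model of $G_L=G\times_KL$, then the canonical morphism
$\cG\times_RS\to\cG'$ makes $\Lie(\cG)\otimes_RS$ a sublattice of
$\Lie(\cG')$.

\begin{definition}[Chai \cite{chai}]\label{def-c}
The base change conductor of $G$ is the rational number
$$c(G)=\frac1e\,\length_S\bigl(\Lie(\cG')/(\Lie(\cG)\otimes_RS)\bigr).$$
\end{definition}

All choices of $L$ give the same value. On taking determinants and duals, the
definition becomes the equality of lattices
\begin{equation}\label{eq-c}
\Omega_{G_L}=\mathfrak{n}^{e\,c(G)}\,(\Omega_G\otimes_RS).
\end{equation}

\section{Chai's conjecture and the Fubini property}

\subsection{Motivic integrals of invariant forms}
This subsection only supplies the language of Theorem \ref{thm-fubini}.
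Suppose that $R$ is complete and $k$ algebraically closed, and let $G$ be a
bounded semi-abelian $K$-variety. The motivic integral of a non-zero
invariant form $\omega$ of top degree on $G$ is given by
$$\int_G|\omega|=\LL^{-\dim(G)}\sum_{C\in\pi_0(\cG_k)}[C]\,
\LL^{-\ord_C\omega};$$
see \cite{motrigid} and \cite[\S3.2]{CLN}. It lies in the Grothendieck ring of
$k$-varieties (its modified version if $R$ has mixed characteristic),
localized at the class $\LL$ of the affine line. The virtual dimension on this
ring satisfies $\dim([Y]\LL^i)=\dim(Y)+i$. The form $\omega_G$ has order zero
along every component $C$, whence
\begin{equation}\label{eq-haar}
\int_G|\omega_G|=\LL^{-\dim(G)}[\cG_k]
\qquad\text{and}\qquad \dim\int_G|\omega_G|=0.
\end{equation}

For an arbitrary semi-abelian variety $G$, we follow \cite{CLN} in writing
$G_{\spl}$ for its largest split subtorus and $G^{\rb}$ for $G/G_{\spl}$.

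\subsection{Main results}
Let $R$ be henselian with perfect residue field, of any characteristic. We
fix an exact sequence of semi-abelian $K$-varieties
\begin{equation}\label{eq-seq}
0\to T\to G\to A\to0
\end{equation}
in which $T$ is a torus, and we write $\cT$, $\cG$ and $\cA$ for the N\'eron
$lft$-models. As $T$ is smooth, so is the morphism $G\to A$. The sequence of
Lie algebras over $K$ is thus exact, and it identifies $\det\Lie(G)$ with
$\det\Lie(T)\otimes_K\det\Lie(A)$.

\begin{theorem}\label{thm-det}
Under this identification,
$$\det\Lie(\cG)=\det\Lie(\cT)\otimes_R\det\Lie(\cA).$$
Equivalently, $\Omega_G=\Omega_T\otimes_R\Omega_A$.
\end{theorem}

The proof occupies Section \ref{sec-smooth}. We first derive the additivity
of the conductor and the Fubini property from it.

\begin{proof}[Proof of Theorem \ref{thm-intro}]
Choose $L$ so that $T_L$, $G_L$ and $A_L$ have semi-abelian reduction. We
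apply Theorem \ref{thm-det} over $L$, then \eqref{eq-c} for $T$ and $A$, and
then Theorem \ref{thm-det} over $K$. This gives
$$\Omega_{G_L}=\Omega_{T_L}\otimes_S\Omega_{A_L}
=\mathfrak{n}^{e(c(T)+c(A))}\,(\Omega_G\otimes_RS).$$
Comparison with \eqref{eq-c} for $G$ yields $c(G)=c(T)+c(A)$.
\end{proof}

\begin{theorem}\label{thm-fubini}
Set $\widetilde G=(G\times_K\widehat{K^{sh}})^{\rb}$ and
$\widetilde A=(A\times_K\widehat{K^{sh}})^{\rb}$, and let $\widetilde T$ be
the schematic image of $(T\times_K\widehat{K^{sh}})^{\rb}$ in $\widetilde G$.
Then $\widetilde T$ is a torus, the sequence
$$0\to\widetilde T\to\widetilde G\to\widetilde A\to0$$
is exact, its three terms are bounded, and
$$\dim\int_{\widetilde G}|\omega_{\widetilde T}\otimes\omega_{\widetilde A}|
=\dim\int_{\widetilde T}|\omega_{\widetilde T}|
+\dim\int_{\widetilde A}|\omega_{\widetilde A}|=0.$$
In particular, these equalities hold for $T$, $G$ and $A$ themselves when $R$
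is complete, $k$ is algebraically closed and the three groups are bounded.
\end{theorem}

\begin{proof}
We may suppose that $K=\widehat{K^{sh}}$. The inverse image $P$ of $A_{\spl}$
in $G$ is an extension of tori, hence a torus, and it contains $G_{\spl}$. The
surjection $P\to A_{\spl}$ is surjective on cocharacters tensored with $\QQ$,
and remains so on Galois invariants. Therefore $G_{\spl}=P_{\spl}$ maps onto
$A_{\spl}$, that is, $P=T+G_{\spl}$. The kernel $P/G_{\spl}$ of the surjection
$\widetilde G\to\widetilde A$ is thus a torus and equals $\widetilde T$.

An extension of split tori is a split torus, so $\widetilde G$ and
$\widetilde A$ have no non-trivial split subtorus. The same is then true of
$\widetilde T\subset\widetilde G$, and all three groups are bounded by (N3).
By Theorem \ref{thm-det}, the form
$\omega_{\widetilde T}\otimes\omega_{\widetilde A}$ generates
$\Omega_{\widetilde G}$. Each of the three integrals now has dimension zero,
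by \eqref{eq-haar}.
\end{proof}

Together, Theorems \ref{thm-intro} and \ref{thm-fubini} contain Theorems
4.2.1, 4.2.3 and 4.2.4 of \cite{CLN}, with no restriction on the
characteristic of $K$.

\section{A smoothening process for homomorphisms}\label{sec-smooth}

In Sections \ref{subsec-dil}--\ref{subsec-crit}, the ring $R$ is complete and
$k$ is algebraically closed. By an \emph{$R$-group} we mean a smooth
separated commutative group scheme of finite type over $R$. In these three
subsections, the letters $\cG$ and $\cA$ stand for arbitrary $R$-groups.

\subsection{Dilatations}\label{subsec-dil}
Let $\cG$ be an $R$-group and $H$ a smooth closed subgroup of $\cG_k$. The
\emph{dilatation} of $\cG$ along $H$ is a homomorphism of $R$-groups
$\cG^H\to\cG$ which is an isomorphism on generic fibers and has the following
property \cite[\S3.2, Propositions 1--3]{neron}: a morphism $X\to\cG$ from a
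flat $R$-scheme lifts to $\cG^H$ if and only if $X_k\to\cG_k$ factors through
$H$, and the lift is then unique. By uniqueness, the lift of a homomorphism is
a homomorphism. Taking $X=\Spec R$ and
$X=\Spec R[\varepsilon]/(\varepsilon^2)$, we obtain
\begin{align}
\cG^H(R)&=\{x\in\cG(R): x\bmod\varpi\in H(k)\},\label{eq-points}\\
\Lie(\cG^H)&=\{v\in\Lie(\cG): v\bmod\varpi\in\Lie(H)\}.\notag
\end{align}
Since $H$ is smooth, the second equality implies
\begin{equation}\label{eq-codim}
\det\Lie(\cG^H)=\varpi^{\dim(\cG_k)-\dim(H)}\det\Lie(\cG).
\end{equation}

The reduction maps $\cG(R)\to\cG(R/\varpi^n)$ are surjective by Hensel's
Lemma. Put $U(\cG)=\ker(\cG(R)\to\cG(k))$. Reduction modulo $\varpi^2$ gives a
surjective homomorphism
$$\lambda_{\cG}:U(\cG)\to\ker\bigl(\cG(R/\varpi^2)\to\cG(k)\bigr)
\cong\Lie(\cG_k),$$
functorial in $\cG$. Explicitly, let $\phi$ be a function on $\cG$ that is
regular at the origin of $\cG_k$ and vanishes on the zero section. The tangent
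vector $\lambda_{\cG}(x)$ sends $\phi$ to $\varpi^{-1}\phi(x)\bmod\varpi$.

For the trivial subgroup $H=\{0\}$, we have $\cG^{\{0\}}(R)=U(\cG)$ and
\begin{equation}\label{eq-lambda}
\lambda_{\cG}\bigl(U(\cG^{\{0\}})\bigr)=0.
\end{equation}
Indeed, a function $\phi$ as above vanishes on the special fiber of
$\cG^{\{0\}}$. Thus $\varpi^{-1}\phi$ is regular along that fiber. It vanishes
on the zero section, so its values on $U(\cG^{\{0\}})$ lie in $\varpi R$.

\subsection{Dilating a homomorphism}

\begin{lem}\label{lem-fg}
Let $Q$ be a smooth commutative algebraic $k$-group. If the abelian group
$Q(k)$ is finitely generated, then $\dim(Q)=0$.
\end{lem}

\begin{proof}
Let $\ell$ be a prime invertible in $k$. Multiplication by $\ell$ on the
connected group $Q^o$ is \'etale, hence surjective. Thus $Q^o(k)$ is finitely
generated and $\ell$-divisible, and therefore finite.
\end{proof}

\begin{definition}
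A homomorphism of $R$-groups $f:\cG\to\cA$ is \emph{admissible} if $f_K$ is
smooth and the abelian group $\cA(R)/f(\cG(R))$ is finitely generated.
\end{definition}

Let $f$ be admissible. We put $a=\dim(\cA_K)$, $t=\dim(\cG_K)-a$ and
$$N(f)=\ker\bigl(\Lie(\cG)\to\Lie(\cA)\bigr).$$
The module $N(f)$ has rank $t$ because $f_K$ is smooth, and it is a direct
summand of $\Lie(\cG)$ because $\Lie(\cA)$ is torsion free.

Since $k$ is perfect, $H=(\ker f_k)_{\mathrm{red}}$ is a smooth closed
subgroup of $\cG_k$. We set
$$\cG_1=\cG^H,\qquad \cA_1=\cA^{\{0\}}.$$
The composite $\cG_1\to\cG\to\cA$ is zero on special fibers, so it lifts to a
homomorphism $f_1:\cG_1\to\cA_1$ with the same generic fiber as $f$.

\begin{lem}\label{lem-step}
Let $f:\cG\to\cA$ be admissible.
\begin{enumerate}
\item The group $H$ has dimension $t$, and
$$\det\Lie(\cG_1)=\varpi^a\det\Lie(\cG),\qquad
\det\Lie(\cA_1)=\varpi^a\det\Lie(\cA).$$
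\item The homomorphism $f_1$ is admissible.
\item A homomorphism of $R$-groups $i:\cF\to\cG$ with $f\circ i=0$ lifts to a
homomorphism $i_1:\cF\to\cG_1$ with $f_1\circ i_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group of $k$-points of $\cA_k/f_k(\cG_k)$ is a quotient of
$\cA(R)/f(\cG(R))$. By Lemma \ref{lem-fg}, the image of $f_k$ has dimension
$a$. Hence $H$ has codimension $a$ in $\cG_k$, and both formulas are instances
of \eqref{eq-codim}.

(2) By \eqref{eq-points}, $\cG_1(R)$ is the inverse image of $\cA_1(R)$ in
$\cG(R)$. So $\cA_1(R)/f_1(\cG_1(R))$ embeds into $\cA(R)/f(\cG(R))$.

(3) The scheme $\cF_k$ is reduced and maps into $\ker f_k$, hence into $H$.
This gives $i_1$. The equality $f_1\circ i_1=0$ can be checked on generic
fibers.
\end{proof}

By (2), the construction can be repeated. Starting from $f_0=f$, we get
admissible homomorphisms $f_n:\cG_n\to\cA_n$ with $f_{n+1}=(f_n)_1$, and a
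decreasing chain
$$N(f_0)\supset N(f_1)\supset N(f_2)\supset\cdots$$
of lattices in $\ker\Lie(f_K)$.

\subsection{A criterion for smoothness}\label{subsec-crit}
The next proposition is the heart of the proof. It says that the chain cannot
stand still for two steps before the homomorphism has become smooth.

\begin{prop}\label{prop-smooth}
Let $f:\cG\to\cA$ be admissible. If $N(f_2)=N(f)$, then $f$ is smooth.
\end{prop}

\begin{proof}
Let $I$ be the image of $(\cG_2)_k\to\cG_k$. It is a smooth closed subgroup of
$H$. By assumption, $N(f)$ is contained in $\Lie(\cG_2)$, so its image in
$\Lie(\cG_k)$ is contained in $\Lie(I)$. That image has dimension $t$, because
$N(f)$ is a direct summand of $\Lie(\cG)$. Hence $\dim(I)\geq t=\dim(H)$, and
$I(k)$ has finite index in $H(k)$.

The reduction map $\cG(R)\to\cG(k)$ sends $\cG_1(R)$ onto $H(k)$, with kernel
$U(\cG)$. It sends $\cG_2(R)$ onto $I(k)$, since both arrows in
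$\cG_2(R)\to\cG_2(k)\to I(k)$ are surjective. Therefore the subgroup
$$V=U(\cG)+\cG_2(R)$$
has finite index in $\cG_1(R)$.

Now consider the homomorphism
$$\theta:\cG_1(R)\xrightarrow{\ f_1\ }\cA_1(R)=U(\cA)
\xrightarrow{\ \lambda_{\cA}\ }\Lie(\cA_k).$$
Its cokernel is finitely generated, because $f_1$ is admissible and
$\lambda_{\cA}$ is surjective. Since $V$ has finite index, the group
$\Lie(\cA_k)/\theta(V)$ is finitely generated too.

We can compute $\theta(V)$. The group $\cG_2(R)$ is mapped by $f_1$ into
$\cA_2(R)=U(\cA_1)$, so $\theta$ kills it, by \eqref{eq-lambda}. On $U(\cG)$
we have $\theta=\Lie(f_k)\circ\lambda_{\cG}$, by functoriality. Thus
$\theta(V)$ is the image of $\Lie(f_k)$.

The cokernel of $\Lie(f_k)$ is therefore a $k$-vector space that is finitely
generated as an abelian group. It is zero, by Lemma \ref{lem-fg}. A
homomorphism of smooth algebraic groups that is surjective on Lie algebras is
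smooth, so $f_k$ is smooth. As $f_K$ is smooth and $\cG$ is flat over $R$, the
fiberwise criterion \cite[17.8.2]{ega} shows that $f$ is smooth.
\end{proof}

The following example, which is not needed for the proof, illustrates the
process and shows that $f_2$ cannot be replaced by $f_1$ in the proposition.

\begin{example}
Suppose that $K$ has characteristic zero and $k$ has characteristic two. Let
$\cG$ be the Weil restriction of $\Gm$ from $R[\sqrt\varpi]$ to $R$, and let
$f:\cG\to\Gm$ be the norm. It is surjective on $R$-points. In the coordinates
$1+u+w\sqrt\varpi$ and $1+z$, it reads
$$z=2u+u^2-\varpi w^2.$$
The first step substitutes $u=\varpi u'$ and $z=\varpi z'$, and gives
$$z'=2u'+\varpi (u')^2-w^2.$$
Both $N(f)$ and $N(f_1)$ are generated by $\partial/\partial w$, although $f$
is not smooth. The second step substitutes $w=\varpi w'$ and $z'=\varpi z''$,
and gives
$$z''=(2/\varpi)u'+(u')^2-\varpi (w')^2.$$
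This is the original equation with its linear coefficient divided by $\varpi$.
Smoothness is first reached after $2\ord_\varpi(2)$ steps.
\end{example}

\subsection{Proof of Theorem \ref{thm-det}}
We return to the sequence \eqref{eq-seq} and its N\'eron $lft$-models $\cT$,
$\cG$ and $\cA$. These models commute with the base change
$R\to\widehat{R^{sh}}$, and an equality of lattices can be tested after this
base change. So we may suppose that $R$ is complete and $k$ algebraically
closed.

The N\'eron mapping property extends \eqref{eq-seq} to a complex of
$R$-groups
$$\cT^o\xrightarrow{\ i\ }\cG^o\xrightarrow{\ f\ }\cA^o.$$
By (N2), the map $G(K)\to A(K)$ is surjective. Hence $A(K)/f(\cG^o(R))$ is a
quotient of $G(K)/\cG^o(R)$, and is finitely generated by (N1). So is its
subgroup $\cA^o(R)/f(\cG^o(R))$. Thus $f$ is admissible, and we can form the
homomorphisms $f_n:\cG_n\to\cA_n$ with $f_0=f$.

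By Lemma \ref{lem-step}(3), the homomorphism $i$ lifts to every $\cG_n$.
Consequently, all the lattices $N(f_n)$ in $\Lie(T)$ contain the lattice
$\Lie(\cT)$, and their decreasing chain is eventually constant. Choose $n$
with $N(f_{n+2})=N(f_n)$. By Proposition \ref{prop-smooth}, $f_n$ is smooth.

It follows that $\Lie(f_n)$ is surjective, and that the kernel $\cK$ of $f_n$
is a smooth group scheme over $R$ with generic fiber $T$. The N\'eron mapping
property extends the identity of $T$ to a homomorphism $\cK\to\cT$, so that
$N(f_n)=\Lie(\cK)\subset\Lie(\cT)$. We already know the opposite inclusion.
The sequence
$$0\to\Lie(\cT)\to\Lie(\cG_n)\to\Lie(\cA_n)\to0$$
is therefore exact. We take determinants and apply Lemma \ref{lem-step}(1) to
$f_0,\ldots,f_{n-1}$. With $a=\dim(A)$, the result is
$$\varpi^{na}\det\Lie(\cG)
=\det\Lie(\cT)\otimes_R\varpi^{na}\det\Lie(\cA).$$
Dividing by $\varpi^{na}$ gives the theorem. \qed

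\end{document}
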